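\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\F}{\mathbb{F}}
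\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title{Fields of definition of Drinfeld-Stuhler modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every field of moduli of a Drinfeld-Stuhler module is a field of definition, which answers a question of Papikian. This holds in every $A$-characteristic, in every rank, and for every order in a central simple algebra split at $\infty$. We then show that each such module has a smallest field of definition. Finally, we prove that the condition at $\infty$ is necessary: for every algebra ramified at $\infty$, the least degree of a field of definition over a field of moduli is unbounded.
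\end{abstract}

\maketitle

\section{Introduction}

The $\sD$-elliptic sheaves of Laumon, Rapoport and Stuhler \cite{LRS} are function field counterparts of abelian varieties with multiplication by a central simple algebra. Papikian \cite{Pap} developed their theory in terms of matrices of skew polynomials, under the name of Drinfeld-Stuhler modules. He ended his paper by asking whether a field of moduli of such a module is always a field of definition. In this paper we show that it is, and that the only remaining hypothesis cannot be weakened.

Let $F$ be a global function field with constant field $\F_q$, let $\infty$ be a place of $F$, and let $A$ be the ring of elements of $F$ with no poles other than $\infty$. Let $D$ be a central simple $F$-algebra of dimension $d^2$, and $O_D$ an $A$-order in $D$. A \textit{Drinfeld-Stuhler $O_D$-module} over an $A$-field $L$ is a homomorphism
$$
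\phi: O_D\To M_d(L[\tau])
$$
subject to the two conditions of Definition \ref{defDSM}. Suppose $\phi$ is given over $L^\sep$. Then $L$ is a \textit{field of moduli} for $\phi$ if $\phi$ is isomorphic to all its conjugates under $\Gal(L^\sep/L)$, and a \textit{field of definition} if $\phi$ is isomorphic to a module over $L$.

For Drinfeld modules the two notions agree; see \cite[\S6]{Hayes} and \cite[Cor. 6.15]{Pap}. For abelian surfaces with quaternionic multiplication they do not. In that case a field of moduli is a field of definition exactly when it splits the quaternion algebra \cite{Jordan}, and this can fail \cite{JL}. In \cite{Pap} it is assumed that $D$ is split at $\infty$, that $O_D$ is maximal, and that $\phi$ has rank $1$. If moreover $D$ is unramified at the $A$-characteristic of $L$, Papikian proves that a field of moduli $L$ is a field of definition if and only if $O_D\otimes_AL\cong M_d(L)$ \cite[Thm. 6.13]{Pap}. He also proves that it is one whenever $d$ is coprime to $\#\Aut(\phi)$ \cite[Thm. 6.11]{Pap}; this condition never holds for $d=2$ and $q$ odd. For $d=2$ and $A=\F_q[T]$, the results of \cite{PapLoc} on local points give the required splitting when $L$ is a finite extension of $F$ or of a completion of $F$. The later papers \cite{AKP} and \cite{AHKP} on rational points keep the splitting as a hypothesis.

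Our main result is the following (Corollary \ref{corEquiv}): \textit{for any order $O_D$ and any rank, all fields of moduli of all Drinfeld-Stuhler $O_D$-modules are fields of definition if and only if $D$ is split at $\infty$.} The paper is organized as follows.

In Section \ref{sBasics}, we give the definitions and an explicit example. The example is a module whose field of moduli is $F$, although $D$ is a division algebra, necessarily ramified at $\infty$.

In Section \ref{sInf}, we study a Drinfeld-Stuhler module at $\infty$. When $D$ is split there, we attach to $\phi$ a one-dimensional vector space $\ell(\phi)$, compatibly with Galois conjugation, on which $\Aut(\phi)$ acts faithfully. The descent in \cite{Pap} uses a line in the tangent space, and such a line exists only if $L$ splits $D$. The line $\ell(\phi)$ is cut out by an idempotent of $D\otimes_FF_\infty$, so it requires nothing of $L$.

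In Section \ref{sFM}, we prove that if $D$ is split at $\infty$, then every field of moduli is a field of definition (Theorem \ref{thmMain}). There is no restriction on $d$, $q$, the $A$-characteristic, the order or the rank. It follows that every $L$-rational point of the coarse moduli scheme of $\sD$-elliptic sheaves comes from a module over $L$. For arbitrary $D$, we show that in generic $A$-characteristic a module with finitely many automorphisms can be defined over an extension of its field of moduli of degree at most the index of $D$ at $\infty$ (Theorem \ref{thmFinite}). This bound is sharp.

In Section \ref{sSmallest}, we also descend along inseparable and transcendental extensions. If $D$ is split at $\infty$, then a module over an algebraically closed field has a field of definition contained in all the others (Theorem \ref{thmSmallest}).

In Section \ref{sRam}, we let $D$ be any algebra ramified at $\infty$. We construct modules with a field of moduli $L$ which splits $D$, such that all fields of definition containing $L$ have arbitrarily large degree over $L$ (Theorem \ref{thmUnbounded}).

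\section{Basic properties and an example}\label{sBasics}

\subsection{Notation and terminology}
Let $F$, $\infty$, $A$, $D$, $O_D$ be as in the introduction, and let $p$ be the characteristic of $F$. The order $O_D$ need not be maximal. We write $\Ram(D)$ for the set of places where $D$ ramifies, $\Nrd$ for the reduced norm, and $\deg(a)=\dim_{\F_q}A/aA$ for $0\neq a\in A$. We have
$$
D_\infty:=D\otimes_FF_\infty\cong M_{d/m}(\Delta),
$$
where $\Delta$ is a central division algebra over $F_\infty$ of dimension $m^2$. The letter $m$ always denotes this index, so $D$ is split at $\infty$ if and only if $m=1$. We fix an element $t\in A\setminus\F_q$. Unadorned tensor products are over $\F_q$.

For a field $L$, let $L^\sep$, $L^\perf$, $L^\alg$ be its separable, perfect and algebraic closures, and put $G_L=\Gal(L^\sep/L)=\Gal(L^\alg/L^\perf)$. An \textit{$A$-field} is a field $L$ with a homomorphism $\gamma:A\to L$. It has \textit{generic $A$-characteristic} if $\gamma$ is injective. Automorphisms of an $A$-field are assumed to fix $\gamma(A)$ pointwise.

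Let $L[\tau]$ be the skew polynomial ring with $\tau c=c^q\tau$ for $c\in L$. The ring $M_d(L[\tau])$ acts on $\mathbb{G}_{a,L}^d$, and $\partial:M_d(L[\tau])\to M_d(L)$ denotes the constant term. If $L$ is perfect, then $L[\tau]$ has division algorithms on both sides. In that case finitely generated torsion-free $L[\tau]$-modules are free, and any $u\in M_d(L[\tau])$ can be brought to a form $\diag(f_1,\dots,f_d)$ by elementary row and column operations; cf. \cite[\S5.4]{Goss}. The group scheme $\ker u$ is finite if and only if all $f_i\neq0$, and then
\begin{equation}\label{eqDeg}
\log_q\#\ker u=\sum_i\deg_\tau f_i=\dim_L\left(L[\tau]^d/L[\tau]^du\right).
\end{equation}

\subsection{Definitions and basic properties}

\begin{defn}\label{defDSM}
A \textit{Drinfeld-Stuhler $O_D$-module of rank $r\geq1$} over an $A$-field $L$ is an $\F_q$-algebra homomorphism $\phi:O_D\to M_d(L[\tau])$, $b\mapsto\phi_b$, such that
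\begin{itemize}
\item[(i)] $\ker\phi_b$ is finite of order $\#(O_D/O_Db)^r$ for all $b\in O_D\cap D^\times$;
\item[(ii)] $\partial(\phi_a)$ is the scalar matrix $\gamma(a)$ for all $a\in A$.
\end{itemize}
A \textit{morphism} $\phi\to\psi$ over $L$ is a matrix $u\in M_d(L[\tau])$ with $u\phi_b=\psi_bu$ for all $b\in O_D$.
\end{defn}

For $r=m=1$ and $O_D$ maximal this is \cite[Def. 2.1]{Pap}. Below, the rank is arbitrary unless it is specified. The \textit{motive} $M(\phi)$ is the left $L[\tau]$-module of row vectors $L[\tau]^d$, with the right action $xb:=x\phi_b$ of $O_D$. For an automorphism $\sigma$ of $L$, the module $\phi^\sigma$ is obtained by applying $\sigma$ to all coefficients.

\begin{defn}
A subfield $L_0$ of $L$ containing $\gamma(A)$ is a \textit{field of definition} for a module $\phi$ over $L$ if $\phi$ is isomorphic over $L$ to a module over $L_0$. The field $L$ is a \textit{field of moduli} for a module $\phi$ over $L^\sep$ if $\phi^\sigma$ is isomorphic to $\phi$ over $L^\sep$ for all $\sigma\in G_L$.
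\end{defn}

\begin{lem}\label{lemGeneric}
Let $\phi$ be a Drinfeld-Stuhler module over a field $L$ of generic $A$-characteristic. Then $L$ splits $D$, and $\partial$ embeds $\End_L(\phi)$ into the ring of scalar matrices.
\end{lem}
\begin{proof}
We repeat the argument of \cite[Lem. 2.5, 2.12]{Pap}. The homomorphism $D\otimes_FL\to M_d(L)$ induced by $\partial\circ\phi$ is an isomorphism, because its source is simple of dimension $d^2$. So $\partial(u)$ is scalar for every endomorphism $u$. If $u\neq 0$ has lowest term $B\tau^n$, then $u\phi_a=\phi_au$ gives $\gamma(a)^{q^n}=\gamma(a)$ for all $a\in A$. Hence $n=0$.
\end{proof}

\begin{lem}\label{lemCM}
Let $L$ be algebraically closed of generic $A$-characteristic. Let $K/F$ be an extension of degree $rd$ with constant field $\F_q$, and let $O_K$ be the integral closure of $A$ in $K$. Let $\phi:O_D\to M_d(L[\tau])$ be an $\F_q$-algebra homomorphism satisfying \textup{(ii)}. Suppose that $\phi|_A$ extends to a homomorphism from $O_K$ to the centralizer of $\phi(O_D)$, and that this makes $M=L[\tau]^d$ a projective $O_K\otimes L$-module of rank $d$. Then $\phi$ is a Drinfeld-Stuhler module of rank $r$, and $\End_L(\phi)=O_K$.
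\end{lem}
\begin{proof}
Let $Q$ be the fraction field of the Dedekind domain $O_K\otimes L$, and let $M_Q$ be the $Q$-vector space spanned by $M$. The map $D^\opp\otimes_FQ\to\End_Q(M_Q)$ is an isomorphism. So $b\in O_D\cap D^\times$ acts on $M$ with determinant $\Nrd(b)$, and
$$
\dim_LM/Mb=rd\cdot\deg\Nrd(b)=r\dim_{\F_q}O_D/O_Db.
$$
By \eqref{eqDeg}, this is (i). An endomorphism of $\phi$ commutes with $O_K$ by Lemma \ref{lemGeneric}, so it acts on $M_Q$ as a scalar $c\in Q$. Since it preserves $M$, we have $c\in O_K\otimes L$. Since it commutes with $\tau$, the element $c$ is fixed by the $q$th power map of $L$. Thus $c\in O_K$.
\end{proof}

\subsection{An example}

\begin{example}\label{exCyclic}
Let $A=\F_q[T]$, and let $d\geq2$ divide $q-1$. Let
$$
O_D=\F_{q^d}[z],\qquad z\alpha=\alpha^qz\ \text{ for }\alpha\in\F_{q^d},\qquad z^d=T.
$$
The algebra $D=O_D\otimes_AF$ has invariants $1/d$ at $T$ and $-1/d$ at $\infty$, so $m=d$. Choose $\vartheta\in F^\sep$ with $\vartheta^d=T$. Let $S$ be the permutation matrix with $S_{i,i+1}=1$, where indices are taken modulo $d$. The formulas
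$$
\phi_\alpha=\diag(\alpha,\alpha^q,\dots,\alpha^{q^{d-1}}),\qquad\phi_z=\tau+\vartheta S
$$
define a homomorphism on $O_D$, because $\tau\phi_\alpha=\phi_{\alpha^q}\tau$ and $S\phi_\alpha=\phi_{\alpha^q}S$. It satisfies (ii), as $(\vartheta S)^d=T$. The matrix $u=S^{-1}\phi_z$ commutes with $\phi(O_D)$, and $u^d=\phi_T$. Since $u$ has degree $1$ in $\tau$ and an invertible leading coefficient, the standard basis of $F^\alg[\tau]^d$ is a basis over $F^\alg[u]$. By Lemma \ref{lemCM}, $\phi$ is a Drinfeld-Stuhler module of rank $1$ with endomorphism ring $\F_q[u]$ and automorphism group $\F_q^\times$.

The group $\Gal(\F_{q^d}(\vartheta)/F)$ is generated by two elements. The first is the Frobenius on $\F_{q^d}$ and fixes $\vartheta$; it carries $\phi$ to $S\phi S^{-1}$. The second fixes $\F_{q^d}$ and multiplies $\vartheta$ by a primitive $d$th root of unity $\zeta\in\F_q$; it carries $\phi$ to $Z\phi Z^{-1}$, where $Z=\diag(1,\zeta^{-1},\dots,\zeta^{1-d})$. So $F$ is a field of moduli for $\phi$. By Lemma \ref{lemGeneric}, every field of definition splits the division algebra $D$, and so has degree at least $d$ over $F$.
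\end{example}

\section{The place at infinity}\label{sInf}

In this section we construct the line $\ell(\phi)$. In the setting of \cite{Pap}, the lattices $W_i$ below correspond to the completed stalks at $\infty$ of a $\sD$-elliptic sheaf \cite[\S3]{LRS}, and their Morita reduction is used in the proof of \cite[Thm. 4.1]{Pap} to study endomorphisms. As our setting is more general, we work directly from Definition \ref{defDSM}. In \S\S\ref{ssAction}--\ref{ssSplit} the $A$-field $L$ is perfect.

\subsection{The action of $D_\infty$}\label{ssAction}
Let $\LL=L(\!(\tau^{-1})\!)$. This is a complete discretely valued skew field with valuation ring $R=L[\![\tau^{-1}]\!]$. Let $V$ be a finite-dimensional left $\LL$-vector space. We write linear maps on the right. A \textit{lattice} in $V$ is the $R$-span of a basis, or equivalently a bounded open $R$-submodule. For an automorphism $u$ of $V$, choose lattices $W$ and $W'\subseteq W\cap Wu$, and put
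$$
\delta(u)=\dim_L(Wu/W')-\dim_L(W/W').
$$
This integer does not depend on the choices, and $\delta$ is a homomorphism. If $u$ preserves a subspace $V_0$, then $\delta(u)=\delta(u|_{V_0})+\delta(u|_{V/V_0})$.

The next lemma is a weak form of the slope decomposition over $\LL$ developed by Maurischat \cite{Mau}. We give a direct proof.

\begin{lem}\label{lemContract}
If $\delta(u)>0$, then there is $v\neq0$ in $V$ with $vu^{-n}\to0$ as $n\to\infty$.
\end{lem}
\begin{proof}
Put $w=u^{-1}$. Let $V_0$ be the subspace of vectors $v$ whose orbit $(vw^n)_{n\geq0}$ is bounded. Summing the images of a lattice of $V_0$ under all $w^n$, $n\geq 0$, we get a lattice $U$ in $V_0$ with $Uw\subseteq U$.

No non-zero vector of $V/V_0$ has a bounded orbit. Indeed, lift a bounded orbit to a bounded sequence $x_0,x_1,\dots$ in $V$. The vectors $y_i=x_iw-x_{i+1}$ all lie in $\tau^kU$ for some $k$. Hence $x_0w^n=x_n+\sum_{i<n}y_iw^{n-1-i}$ is bounded, and $x_0\in V_0$.

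We claim that $\delta(w|_{V/V_0})\geq0$. Let $W$ be a lattice in $V/V_0$, and put
$$
W^{(n)}=\{v\mid vw^i\in W\text{ for }0\leq i\leq n\}.
$$
These lattices decrease, and their intersection is $0$. For each $k$, their images in the finite-dimensional space $W/\tau^{-k}W$ stabilize. The stable images form a surjective inverse system with limit $\bigcap_nW^{(n)}=0$, so they vanish. Thus $W^{(n)}\subseteq\tau^{-1}W$ for some $n\geq1$. Suppose $vw\in W^{(n-1)}$. If $v\notin W$, then for some $k\geq1$ the vector $\tau^{-k}v$ lies in $W\setminus\tau^{-1}W$. It then also lies in $W^{(n)}$, which is impossible. So $v\in W$, and hence $v\in W^{(n-1)}$. This shows that $W^{(n-1)}\subseteq W^{(n-1)}w$, and proves the claim.

It follows that $\delta(w|_{V_0})<0$, so $w$ is not bijective on $U/\tau^{-1}U$. By Fitting's lemma, the largest submodules of the $U/\tau^{-k}U$ on which $w$ is nilpotent are non-zero and form a surjective inverse system. Any non-zero $v\in U$ in its limit has the required property.
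\end{proof}

Let $\phi$ be a Drinfeld-Stuhler module over $L$. Put $M=M(\phi)$ and $V=V(\phi)=\LL^d\supset M$, with $b\in O_D$ acting on row vectors by $\phi_b$. Elementary matrices have $\delta=0$. So \eqref{eqDeg} shows that $\phi_t$ is an automorphism of $V$, and that $\delta(\phi_t)=\log_q\#\ker\phi_t>0$. Let
$$
V^+=V^+(\phi)=\{v\in V\mid v\phi_t^{-n}\to0\}.
$$

\begin{prop}\label{propAction}
The subspace $V^+$ is non-zero, and the action of $O_D$ on it extends to a continuous right action of $D_\infty$ by $\LL$-linear maps. A continuous additive map $V(\phi)\to V(\psi)$ which commutes with $O_D$ restricts to a $D_\infty$-linear map $V^+(\phi)\to V^+(\psi)$.
\end{prop}
\begin{proof}
By Lemma \ref{lemContract}, $V^+\neq0$. It is stable under $O_D$ and $\phi_t^{-1}$. Evaluating on a basis, we see that $\phi_t^{-n}\to0$ in $\End_\LL(V^+)$. So $\F_q(\!(1/t)\!)$ acts continuously on $V^+$, and this action commutes with $O_D$. As $\infty$ is the only pole of $t$, we have $O_D\otimes_{\F_q[t]}\F_q(\!(1/t)\!)=D_\infty$. The last claim holds because $O_D[1/t]$ is dense in $D_\infty$.
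\end{proof}

\subsection{The split case}\label{ssSplit}
For the rest of this section assume $m=1$. Fix an isomorphism $D_\infty\cong M_d(F_\infty)$. Let $e_{ij}\in D_\infty$ be the matrix units, and $e=e_{11}$. The non-zero space $V^+$ is the direct sum of the $d$ isomorphic subspaces $V^+e_{jj}$. Since $\dim_\LL V=d$, we conclude that
$$
V^+=V\qquad\text{and}\qquad\dim_\LL Ve=1.
$$
The map $W\mapsto We$ is a bijection from the lattices in $V$ stable under all $e_{ij}$ to the lattices in $Ve$. Hence the stable lattices form a single chain $W_i=\tau^iW_0$, $i\in\Z$. The spaces
$$
M_i:=M\cap W_i
$$
are finite-dimensional over $L$, vanish for $i\ll0$, and exhaust $M$. We fix the numbering by requiring that $M_{-1}=0\neq M_0$.

\begin{defn}
The \textit{line at infinity} of $\phi$ is the one-dimensional $L$-vector space $\ell(\phi)=W_0e/W_{-1}e$.
\end{defn}

\begin{lem}\label{lemFunct}
Let $\sigma$ be an automorphism of $L$ and $\lambda:\psi\to\phi^\sigma$ an isomorphism. Then the map $V(\phi)\to V(\psi)$, $v\mapsto\sigma(v)\lambda$, commutes with $e$ and carries $W_i(\phi)$ onto $W_i(\psi)$ for all $i$. Moreover, the formation of $M_i$ commutes with extension of the perfect field $L$.
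\end{lem}
\begin{proof}
The map is continuous and commutes with $O_D$, so it commutes with $D_\infty$. It commutes with $\tau$ and takes lattices to lattices, so it matches the two chains up to a shift. The shift is zero, because $M(\phi)$ is mapped onto $M(\psi)$.

Let $L'\supset L$ be perfect, and define $R'$, $V'$ accordingly. The lattices $R'W_i$ are stable under the matrix units. We have $L'\otimes_L(V/W_i)=V'/R'W_i$, as one sees on the successive quotients of the chain. Since $M_i=\ker(M\to V/W_i)$, the last claim follows.
\end{proof}

\begin{prop}\label{propAut} We have:
\begin{enumerate}
\item For $0\neq u\in\End_L(\phi)$ there is an integer $\nu(u)\geq0$ such that $W_iu=W_{i+\nu(u)}$ for all $i$. Moreover, $\nu(\phi_t)>0$.
\item The group $\Aut_L(\phi)$ is finite and acts faithfully on $\ell(\phi)$. In particular, its order is prime to $p$.
\end{enumerate}
\end{prop}
\begin{proof}
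(1) Since $u$ commutes with the matrix units, it is non-zero on $Ve$, and therefore bijective on $V$. So $W_0u$ is a stable lattice $W_{\nu(u)}$. From $0\neq M_0u\subseteq M_{\nu(u)}$ we get $\nu(u)\geq0$. Finally, $d\cdot\nu(\phi_t)=\delta(\phi_t)>0$.

(2) Let $u$ be an automorphism. Then $\nu(u)+\nu(u^{-1})=0$, so $\nu(u)=0$ and $u$ acts on $\ell(\phi)$ by a scalar $\chi(u)\in L^\times$. If $\chi(u)=1$, then $u-1$ maps $W_0e$ into $W_{-1}e$, so $u-1=0$ by (1). Thus $\chi$ is injective. Now write $W_0e=Rv$, $vu=xv$ and $v\phi_t=yv$, with $x,y\in\LL$. The leading term of $x$ is $\chi(u)$, and $y$ has degree $n=\nu(\phi_t)$. Comparing the leading terms in $xy=yx$ gives $\chi(u)^{q^n}=\chi(u)$. So the image of $\chi$ is finite.
\end{proof}

\subsection{Imperfect fields}
Now let $L$ be any $A$-field, and $\phi$ a module over $L$. We form $M$, $W_i$ and $M_i$ over $L^\alg$. Let $\epsilon_1,\dots,\epsilon_d$ be the standard basis of $M$.

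\begin{defn}
We say that $\phi$ is \textit{normalized} if there are integers $n_1\leq\dots\leq n_d$ such that, for every $i$, the elements $\tau^j\epsilon_k$ with $j\geq0$ and $j+n_k\leq i$ form a basis of $M_i$.
\end{defn}

The integers $n_k$ are determined by the dimensions of the $M_i$, so they depend only on the isomorphism class of $\phi$ over $L^\alg$.

\begin{prop}\label{propNormal}
Every Drinfeld-Stuhler module over $L$ is isomorphic over $L$ to a normalized one.
\end{prop}
\begin{proof}
Put $M'=L[\tau]^d$ and $M_i'=M'\cap M_i$, so that $M=L^\alg\otimes_LM'$. We first show that $M_i'$ spans $M_i$. Let $n=\nu(\phi_t)$.

Take $0\neq x\in M'$, say $x\in W_c\setminus W_{c-1}$. The $e_{jk}$ act as matrix units on the $d$-dimensional space $W_c/W_{c-1}$, so the $xe_{jk}$ span this space. Since $O_D[1/t]$ is dense in $D_\infty$, there are $h\geq0$ and $b_{jk}\in O_D$ with $xb_{jk}t^{-h}\equiv xe_{jk}$ modulo $W_{c-1}$. Put $c'=c+hn$. The elements $xb_{jk}$ lie in $M'_{c'}$ and span $W_{c'}/W_{c'-1}$. Multiplying them by powers of $\tau$, we see that $M_i$ is spanned by $M_{c'-1}$ and $M_i'$ for all $i\geq c'$. The finite-dimensional space $M_{c'-1}$ lies in the span of $M_i'$ once $i$ is large. This proves the claim for large $i$. For arbitrary $i$, the space $M_i$ is the preimage of $M_{i+ln}$ under $\phi_t^l:M\to M$. This linear map is defined over $L$, so the claim follows on taking $l$ large.

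Consequently, an $L$-basis of $M_i'/M_{i-1}'$ is linearly independent over $L^\alg$ in $W_i/W_{i-1}$. Its image under $\tau$ is then linearly independent in $W_{i+1}/W_i$, and can be completed to an $L$-basis of $M_{i+1}'/M_i'$. Do this for $i=-1,0,1,\dots$, and let $x_k\in M'_{n_k}$ be lifts of the elements added along the way. The $\tau^jx_k$ with $j+n_k\leq i$ form an $L$-basis of $M_i'$. So the $x_k$ form an $L[\tau]$-basis of $M'$. They are the rows of a matrix $S\in\GL_d(L[\tau])$, and $S\phi S^{-1}$ is normalized.
\end{proof}

\section{Fields of moduli}\label{sFM}

In this section $L$ is an $A$-field and $\phi$ is a Drinfeld-Stuhler module over $L^\sep$. The objects of Section \ref{sInf} are formed over $L^\alg$. We use the following version of Hilbert's Theorem 90, which does not involve $D$.

\begin{prop}[{\cite[Prop. 6.7]{Pap}}]\label{propH90}
Let $L'/L$ be a finite Galois extension. Let $\sigma\mapsto\lambda_\sigma$ be a map $\Gal(L'/L)\to\GL_d(L'[\tau])$ with $\lambda_{\sigma\sigma'}=\sigma(\lambda_{\sigma'})\lambda_\sigma$. Then there is $S\in\GL_d(L'[\tau])$ such that $\lambda_\sigma=\sigma(S)^{-1}S$ for all $\sigma$.
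\end{prop}

Let $\cG$ be the group of pairs $(\sigma,\lambda)$, where $\sigma\in G_L$ and $\lambda:\phi\to\phi^\sigma$ is an isomorphism over $L^\sep$. The product is
$$
(\sigma,\lambda)(\sigma',\lambda')=(\sigma\sigma',\sigma(\lambda')\lambda).
$$
The kernel of $\cG\to G_L$ consists of the automorphisms of $\phi$ over $L^\sep$. The field $L$ is a field of moduli exactly when $\cG\to G_L$ is surjective. The group $\cG$ acts on $V$ by $v\mapsto\sigma(v)\lambda$. By Proposition \ref{propAction}, it preserves $V^+$ and commutes with $D_\infty$ there.

The $\sigma$ with $\phi^\sigma=\phi$ form an open subgroup $G_0$ of $G_L$, which we embed in $\cG$ by $\sigma\mapsto(\sigma,1)$. We call a subgroup of $\cG$ \textit{open} if it contains an open subgroup of $G_0$. We call an action \textit{continuous} if all stabilizers are open. If $W'\subseteq W$ are $\cG$-stable lattices in a subspace of $V$, then the action on $W/W'$ is continuous. Indeed, $W/W'$ is a subquotient of $\tau^kR^d/\tau^{-k}R^d$ for large $k$, and there $G_0$ acts on finitely many coefficients.

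The following lemma isolates the argument in the proofs of \cite[Thms. 6.11, 6.13]{Pap}, which goes back to Shimura \cite{Shimura}.

\begin{lem}\label{lemDescent}
Let $\cH$ be an open subgroup of $\cG$ which maps onto $G_L$ with finite kernel. Suppose that $\cH$ acts continuously and semi-linearly on a one-dimensional $L^\alg$-vector space $\ell$, and that the kernel acts faithfully. Then there is $S\in\GL_d(L^\sep[\tau])$ with $(\sigma,\sigma(S)^{-1}S)\in\cH$ for all $\sigma\in G_L$. The module $S\phi S^{-1}$ has coefficients in $L$.
\end{lem}
\begin{proof}
Let $n$ be the order of the kernel. The action on $\ell$ identifies the kernel with the group $\mu_n$ of $n$th roots of unity. So the action of $\cH$ on the $n$th tensor power of $\ell$ over $L^\alg$ factors through $G_L$. By Hilbert's Theorem 90 for $L^\alg/L^\perf$, this tensor power contains a non-zero invariant vector. We can write it as $\omega^{\otimes n}$ with $\omega\in\ell$.

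The group $\cH$ preserves the set $\mu_n\omega$, and the kernel acts simply transitively on this set. Hence each $\sigma\in G_L$ has a unique lift $(\sigma,\lambda_\sigma)\in\cH$ which fixes $\omega$. By uniqueness, $\lambda_{\sigma\sigma'}=\sigma(\lambda_{\sigma'})\lambda_\sigma$. By continuity, $\lambda_\sigma=1$ for all $\sigma$ in an open normal subgroup $G_{L'}$ of $G_L$. The cocycle relation now shows that $\lambda_\sigma$ depends only on $\sigma|_{L'}$ and has coefficients in $L'$. Take $S$ from Proposition \ref{propH90}. Then
$$
(S\phi S^{-1})^\sigma=\sigma(S)\lambda_\sigma\phi\lambda_\sigma^{-1}\sigma(S)^{-1}=S\phi S^{-1}
$$
for all $\sigma\in G_L$.
\end{proof}

\begin{thm}\label{thmMain}
Assume that $D$ is split at $\infty$. Let $L$ be any $A$-field, and let $\phi$ be a Drinfeld-Stuhler $O_D$-module of any rank over $L^\sep$. If $L$ is a field of moduli for $\phi$, then $L$ is a field of definition for $\phi$.
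\end{thm}
\begin{proof}
By Lemma \ref{lemFunct}, $\cG$ preserves the lattices $W_0e$ and $W_{-1}e$ of $Ve$. So it acts continuously and semi-linearly on $\ell(\phi)$. By Proposition \ref{propAut}, the kernel of $\cG\to G_L$ is finite and acts faithfully. Apply Lemma \ref{lemDescent} with $\cH=\cG$.
\end{proof}

\begin{rem}
This answers the question in \cite[Rem. 6.18]{Pap}. The theorem also holds with level structures. The group $\cG$ acts on the torsion points of $\phi$ over $L^\sep$ by $x\mapsto\lambda^{-1}\sigma(x)$. The stabilizer $\cH$ of a finite collection of such points, or of finite groups of such points, is open. If $\cH$ maps onto $G_L$, then the matrix $S$ of Lemma \ref{lemDescent} makes these points, or groups, rational over $L$.
\end{rem}

For arbitrary $D$ the same method gives the following bound. By Example \ref{exCyclic}, the bound is attained for every $m\geq 2$ and every $q\equiv1\pmod m$.

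\begin{thm}\label{thmFinite}
Let $L$ have generic $A$-characteristic, and let $\phi$ be a Drinfeld-Stuhler $O_D$-module over $L^\sep$ with finitely many automorphisms. If $L$ is a field of moduli for $\phi$, then $\phi$ can be defined over a separable extension of $L$ of degree at most $m$.
\end{thm}
\begin{proof}
Let $e$ be a primitive idempotent of $D_\infty$. Then $V^+$ is a direct sum of $d/m$ copies of $V^+e$, so $1\leq\dim_\LL V^+e\leq m$. The lattice $V^+e\cap R^d$ is stable under $G_0$, which has finite index in $\cG$. So the sum $W$ of its translates under $\cG$ is a $\cG$-stable lattice in $V^+e$. The group $\cG$ acts continuously and semi-linearly on $N=W/\tau^{-1}W$, and $1\leq\dim N\leq m$.

By Lemma \ref{lemGeneric}, $\End_{L^\sep}(\phi)$ is a commutative domain. Its elements algebraic over $\F_q$ form a field $\F$. As the automorphism group is finite, it equals $\F^\times$. The $\F_q$-embeddings of $\F$ into $L^\alg$ are the maps $u\mapsto\partial(u)^{q^i}$. So for some $i$ the eigenspace
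$$
N'=\{x\in N\mid xu=\partial(u)^{q^i}x\text{ for all }u\in\F\}
$$
is non-zero. For $h=(\sigma,\lambda)\in\cG$ we have $h(xu)=h(x)u'$, where $u'=\lambda^{-1}\sigma(u)\lambda$. The map $u\mapsto u'$ permutes $\F$, and $\partial(u')=\sigma(\partial(u))$. Hence $N'$ is stable under $\cG$.

The action of $\cG$ on the projective space of lines in $N'$ factors through $G_L$. It defines a Severi-Brauer variety over $L^\perf$ of dimension less than $m$, and such a variety has a point of degree at most $m$. So there are a separable extension $L'/L$ of degree at most $m$ and a line $\ell\subseteq N'$ stable under the preimage of $G_{L'}$ in $\cG$. The group $\F^\times$ acts faithfully on $\ell$, and Lemma \ref{lemDescent} applies over $L'$.
\end{proof}

We return to the setting of \cite{Pap}, where $r=m=1$ and $O_D$ is maximal. Let $X^\sD$ be the coarse moduli scheme of $\sD$-elliptic sheaves, up to shift, over $\Spec(A)\setminus\Ram(D)$. Let $\fn\neq0$ be a proper ideal of $A$. Away from $\fn$, the scheme $X^\sD$ is the quotient by $(O_D/\fn O_D)^\times$ of the quasi-projective fine moduli scheme $X^{\sD,\fn}$ of sheaves with level-$\fn$ structure; see \cite[\S\S4--5]{LRS} and \cite[\S6]{Pap}.

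The sections away from $\infty$ of a $\sD$-elliptic sheaf $(\mathcal{E}_i)$ over a field form the motive of a Drinfeld-Stuhler module, and this gives an anti-equivalence of categories \cite[Thms. 3.2, 3.4]{Pap}. (The module of sections is free over the skew polynomial ring even when the field is imperfect. To see this, apply the last paragraph of the proof of Proposition \ref{propNormal} to its filtration by the spaces $H^0(\mathcal{E}_i)$.)

\begin{cor}\label{corPoints}
Let $L$ be an $A$-field with $\ker(\gamma)\notin\Ram(D)$. Every point of $X^\sD(L)$ lying over $\gamma$ comes from a Drinfeld-Stuhler module over $L$. In particular, if $L$ is an extension of $F$ and $X^\sD_F(L)\neq\emptyset$, then $L$ splits $D$.
\end{cor}
\begin{proof}
Choose $\fn$ prime to $\Ram(D)$ and not contained in $\ker(\gamma)$. The stabilizer of a geometric point of $X^{\sD,\fn}$ is isomorphic to the automorphism group of the underlying module. Its order is prime to $p$ by Proposition \ref{propAut}. As in \cite[\S3]{AHKP}, it follows that the residue field extensions of $X^{\sD,\fn}\to X^\sD$ are separable. So a point $x\in X^\sD(L)$ lifts to $X^{\sD,\fn}(L^\sep)$, and the lift gives a module $\phi$ over $L^\sep$. The group $(O_D/\fn O_D)^\times$ permutes the lifts of $x$ transitively, so $L$ is a field of moduli for $\phi$. Now apply Theorem \ref{thmMain} and Lemma \ref{lemGeneric}.
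\end{proof}

\begin{rem}
Thus the function field of each component of $X^\sD_F$ splits $D$. If $D$ is a division algebra, then every closed point of $X_F^\sD$ has degree divisible by $d$. Also, the hypothesis $D\otimes_FK\cong M_d(K)$ can be deleted from the criterion \cite[Thm. 1.1]{AHKP} for the non-existence of $K$-rational points.
\end{rem}

\section{The smallest field of definition}\label{sSmallest}

Theorem \ref{thmMain} concerns separable algebraic descent. We now remove this restriction, by the classical device of taking the field of definition of an orbit. For Drinfeld modules, the existence of a smallest field of definition is due to Hayes \cite[\S6]{Hayes}.

We use a theorem of Weil \cite[Ch. III, \S2]{Lang}. Let $I$ be an ideal in a polynomial ring in finitely many variables over a field $\Omega$. Then there is a smallest subfield $k\subseteq\Omega$ such that $I$ is generated by polynomials over $k$. It is finitely generated, and an automorphism of $\Omega$ preserves $I$ if and only if it is the identity on $k$.

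\begin{thm}\label{thmSmallest}
Assume that $D$ is split at $\infty$. Let $\phi$ be a Drinfeld-Stuhler $O_D$-module over an algebraically closed $A$-field $\Omega$. There is a finitely generated subfield $L_\phi\supseteq\gamma(A)$ of $\Omega$ with the following properties.
\begin{enumerate}
\item An automorphism $\sigma$ of the $A$-field $\Omega$ satisfies $\phi^\sigma\cong\phi$ if and only if it is the identity on $L_\phi$.
\item A subfield of $\Omega$ is a field of definition for $\phi$ if and only if it contains $L_\phi$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $\phi$ is normalized, with integers $n_1\leq\dots\leq n_d$. Let $\cM_c$ be the space of $d\times d$ matrices $X$ of skew polynomials with $\deg_\tau X_{kl}\leq n_k-n_l+c$ for all $k,l$. These are the matrices with $M_iX\subseteq M_{i+c}$ for all $i$. Taking the coefficients as coordinates, we regard $\cM_c$ as an affine space over $\F_q$. Multiplication $\cM_c\times\cM_{c'}\to\cM_{c+c'}$ is a morphism.

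The elements of $\cM_0$ are block triangular with constant diagonal blocks. Those with invertible diagonal blocks form the unit group $\Gamma$ of $\cM_0$. It is open in $\cM_0$, and is a smooth connected algebraic group over $\F_q$. By Lemma \ref{lemFunct}, for $S\in\GL_d(\Omega[\tau])$ the module $S\phi S^{-1}$ is normalized if and only if $S\in\Gamma(\Omega)$.

Choose generators $b_1,\dots,b_s$ of the $\F_q$-algebra $O_D$, and $c$ such that all $\phi_{b_j}$ lie in $\cM_c(\Omega)$. We identify $\phi$ with the point $(\phi_{b_1},\dots,\phi_{b_s})$ of $\cM_c^s$. The group $\Gamma$ acts on $\cM_c^s$ by conjugation. The orbit $Z$ of $\phi$ consists of all normalized modules isomorphic to $\phi$. It is open in its closure $\overline{Z}$, which is irreducible. Let $I$ be the prime ideal of $\overline{Z}$, let $k$ be the field given by Weil's theorem, and let $L_\phi$ be the field generated by $k$ and $\gamma(A)$.

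(1) The module $\phi^\sigma$ is normalized, and its orbit is $\sigma(Z)$. Two orbits are equal if and only if their closures are equal. So $\phi^\sigma\cong\phi$ if and only if $\sigma(I)=I$.

(2) Let $L$ be a field of definition. By Proposition \ref{propNormal}, $Z$ contains an $L$-rational point. The orbit map $\Gamma\to\cM_c^s$ of this point is defined over $L$. Since $\Gamma$ is smooth, $I$ is the kernel of the induced map of coordinate rings over $\Omega$. So $I$ is generated by polynomials over $L$, and $L\supseteq L_\phi$.

It remains to show that $L:=L_\phi$ is a field of definition. The variety $\overline{Z}$ comes from a geometrically integral variety over $L$, so its $L^\sep$-points are dense. Hence $Z$ contains a module $\psi$ over $L^\sep$. Any $\sigma\in G_L$ extends to $\Omega$, so $\psi^\sigma\cong\psi$ over $\Omega$ by (1). The isomorphisms are the $\Omega$-points of the closed subscheme $Y$ of $\Gamma_{L^\sep}$ given by the equations $S\psi_b=\psi_b^\sigma S$, $b\in O_D$.

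Let $S+\varepsilon X$, with $\varepsilon^2=0$, be a tangent vector to $Y$ at an $\Omega$-point. Since $\tau\varepsilon=\varepsilon^q\tau=0$, the equation for $b=t$ gives $X\psi_t=\gamma(t)X$. By Proposition \ref{propAut} (1), $\psi_t$ maps $M_i\setminus M_{i-1}$ into the complement of $M_i$. So every row of $X$ is zero. Thus $Y$ is \'etale over $L^\sep$, and all its points are rational over $L^\sep$. Therefore $L$ is a field of moduli for $\psi$, and Theorem \ref{thmMain} finishes the proof.
\end{proof}

\section{Algebras ramified at infinity}\label{sRam}

Until Corollary \ref{corEquiv} we assume that $m>1$. Fix $r\geq1$, and put $n=rd$ and $\Omega=F^\alg$. We will construct modules with complex multiplication by a field with two places over $\infty$. The units of infinite order in their endomorphism rings obstruct descent.

\subsection{The field of multiplication}

\begin{lem}\label{lemField}
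For every $h_0$ there is a separable extension $K/F$ of degree $n$, with constant field $\F_q$, such that:
\begin{enumerate}
\item $K$ has exactly two places $\infty_1,\infty_2$ over $\infty$, of local degrees $1$ and $n-1$.
\item $D\otimes_FK$ is split at all other places.
\item Let $B\subset K$ be the ring of functions regular away from $\infty_1$, and let $\fq$ be the prime of $B$ corresponding to $\infty_2$. Then the order $h$ of $\fq$ in $\Pic(B)$ is greater than $h_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sigma$ be a non-empty finite set of primes of $A$ containing those in $\Ram(D)$. By weak approximation, there is a monic $f\in F[x]$ of degree $n$ which is Eisenstein at every prime of $\Sigma$, and which is close at $\infty$ to a separable polynomial with irreducible factors of degrees $1$ and $n-1$. Put $K=F[x]/(f)$. This field is separable over $F$, and it satisfies (1) by Krasner's lemma. It is totally ramified over $\Sigma$, so its constant field is $\F_q$. Since $d\mid n$, it also satisfies (2).

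Write $\fq^h=\eta B$. The element $\eta$ is integral over $A$. It does not lie in $F$, because it has a pole at $\infty_1$ and a zero at $\infty_2$. So $F(\eta)/F$ is ramified at every prime of $\Sigma$, and each of these primes divides the non-zero discriminant of the minimal polynomial of $\eta$. Normalize the absolute value on $F_\infty^\alg$ by $|a|=q^{\deg(a)}$ for $0\neq a\in A$. All conjugates of $\eta$ have absolute value at most $q^{h\deg(\fq)}$. Hence
$$
\#\Sigma\leq n(n-1)h\deg(\fq)\leq n^3h\deg(\infty),
$$
and (3) holds when $\Sigma$ is large.
\end{proof}

Fix such a field $K\subset\Omega$, and let $O_K$ be the integral closure of $A$ in $K$. Let $H$ be the maximal unramified abelian extension of $K$ in which $\infty_1$ splits completely. The Artin map identifies $\Pic(B)$ with $\Gal(H/K)$, and the constant field of $H$ has degree $\deg(\infty)$ over $\F_q$.

We need the following results of Hayes; see \cite[\S8]{Hayes} and \cite[Ch. 7]{Goss}. There is a Drinfeld $B$-module $\rho:B\to\Omega[\tau]$ of rank $1$, so $\partial(\rho_b)=b$ and $\deg_\tau\rho_b=\dim_{\F_q}B/bB$ for $b\neq0$. Its motive $E=\Omega[\tau]$ is an invertible $B\otimes\Omega$-module. If $\sigma\in\Aut(\Omega/K)$ acts on $H$ as the Artin symbol of a non-zero ideal $\fa\subseteq B$, then there is $u\in\Omega[\tau]$ such that
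\begin{equation}\label{eqHayes}
u\rho_b=\rho_b^\sigma u\ \text{ for all }b\in B,\qquad\Omega[\tau]u=\fa E.
\end{equation}

\subsection{Construction of the module}
Write the invariant of $D$ at $\infty$ as $a/m$, with $0<a<m$. Then $D\otimes_FK$ has invariants $a/m$ at $\infty_1$, $-a/m$ at $\infty_2$, and $0$ elsewhere. Choose $g\in B$ with $gB=\fq^{ah}$, and put $s=mh\deg(\fq)$. We have
$$
O_K=B[1/g],\qquad0<\deg_\tau\rho_g=sa/m<s.
$$
Consider the cyclic algebra
$$
\cC=\bigoplus_{i=0}^{s-1}(K\otimes\F_{q^s})z^i,\qquad z\alpha=\alpha^qz\ \text{ for }\alpha\in\F_{q^s},\qquad z^s=g^{-1}.
$$
Its invariant at a place $v$ of $K$ is $\deg(v)\ord_v(g^{-1})/s$; cf. \cite[Thm. 4.12.4]{Goss}. These are also the invariants of $D\otimes_FK$. So $\cC\otimes_FD^\opp\cong M_{sd}(K)$ by \cite[\S32]{Reiner}, and there is a $(\cC,D)$-bimodule of dimension $sd$ over $K$.

Put $O_K'=O_K\otimes\F_{q^s}$. In this bimodule choose a full $O_K$-lattice $P$ stable under the orders $O_K'[z]$ and $O_D$. Then $P$ is a projective $O_K'$-module of rank $d$. The element $z$ acts bijectively on $P$, because $z^s$ is a unit of $O_K$. Regard $\F_{q^s}$ as a subfield of $\Omega$, and define
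$$
N=E\otimes_BO_K=\bigcup_{j\geq0}g^{-j}E,\qquad M=N\otimes_{O_K'}P.
$$
Both $\tau$ on $N$ and $z$ on $P$ are $O_K$-linear, and both are semi-linear for the Frobenius of $\F_{q^s}$. So $\tau(x\otimes y)=\tau x\otimes zy$ makes $M$ a left $\Omega[\tau]$-module. This structure commutes with the actions of $O_K$ and $O_D$, which agree on $A$. As an $O_K\otimes\Omega$-module, $M$ is projective of rank $d$.

\begin{lem}\label{lemFree}
The $\Omega[\tau]$-module $M$ is free of rank $d$, and $O_K$ acts on $M/\tau M$ through the inclusion $O_K\subset\Omega$.
\end{lem}
\begin{proof}
Let $\theta$ be the operator $g^{-1}\tau^s$ on $N$. Let $E_{<k}\subset E$ be the space of polynomials of degree less than $k$, and put $N_j=g^{-j}E_{<(j+1)s}$. Recall that $g$ acts on $E$ by right multiplication by $\rho_g$. Since $\deg_\tau\rho_g<s$, the spaces $N_j$ increase and exhaust $N$. Since $\rho_g$ has a non-zero constant term, $E_{<s}\rho_g$ maps onto $E/\tau^sE$. Hence
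$$
E_{<(j+2)s}=E_{<(j+1)s}\,\rho_g+\tau^sE_{<(j+1)s},
$$
that is, $N_{j+1}=N_j+\theta N_j$. By induction, $N_j$ is spanned by the elements $\theta^i\tau^k$ with $0\leq i\leq j$ and $0\leq k<s$. Their number is $\dim_\Omega N_j$, so they form a basis. Thus $N$ is free of rank $s$ over the skew polynomial ring $\Omega[\theta]$.

The operator $\theta$ is $O_K'$-linear, and $\tau^s$ acts on $M$ as $\theta\otimes1$. Since $P$ is projective, the $\Omega[\tau^s]$-module $M$ is a direct summand of a finite sum of copies of $N$, with $\tau^s$ acting on $N$ by $\theta$. So $M$ is finitely generated and torsion-free over $\Omega[\tau^s]$. It is also torsion-free over $\Omega[\tau]$, because a torsion element generates a submodule of finite dimension over $\Omega$. Therefore $M$ is free over $\Omega[\tau]$, of rank $\dim_\Omega M/\tau M$.

Finally, $zP=P$ gives $M/\tau M=(N/\tau N)\otimes_{O_K'}P$. Here $N/\tau N=\Omega$, with $O_K$ acting through the inclusion. So $M/\tau M$ has dimension $d$ and carries the stated action.
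\end{proof}

In an $\Omega[\tau]$-basis of $M$, the action of $O_D$ is given by a homomorphism $\phi:O_D\to M_d(\Omega[\tau])$. By Lemmas \ref{lemFree} and \ref{lemCM}, $\phi$ is a Drinfeld-Stuhler module of rank $r$ with $\Aut_\Omega(\phi)=O_K^\times$.

\subsection{Failure of descent}
Let $\Frob_\fq\in\Gal(H/K)$ be the Artin symbol of $\fq$. Let $H'$ be its fixed field, so $[H:H']=h$. Put $L_0=\F_{q^s}H'$.

\begin{prop}\label{propObstruct} We have:
\begin{enumerate}
\item $\phi^\sigma\cong\phi$ over $\Omega$ for all $\sigma\in\Aut(\Omega/L_0)$.
\item Every field of definition for $\phi$ which contains $L_0$ also contains $H$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cH$ be the set of pairs $(\sigma,\kappa)$, where $\sigma\in\Aut(\Omega/L_0)$ and $\kappa$ is a $\sigma$-semi-linear bijection of $N$ commuting with $\tau$ and $O_K$, such that
$$
\kappa(E)=\fq^jE\qquad\text{and}\qquad\sigma|_H=\Frob_\fq^{\,j}
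$$
for some integer $j=j(\kappa)$. The first condition determines $j$. The set $\cH$ is a group, and $j:\cH\to\Z$ is a homomorphism.

The projection $\cH\to\Aut(\Omega/L_0)$ is surjective. Indeed, given $\sigma$, choose $j\geq0$ with $\sigma|_H=\Frob_\fq^{\,j}$, and take $u$ as in \eqref{eqHayes} for $\fa=\fq^j$. The map $x\mapsto\sigma(x)u$ is a bijection $E\to\fq^jE$ commuting with $\tau$ and $B$. It extends to a bijection of $N$, since $\fq O_K=O_K$. Note also that $\cH$ contains the multiplication by any unit of $O_K$, with $\sigma=1$, because such a unit generates a principal power of $\fq$.

For $(\sigma,\kappa)\in\cH$ the map $\kappa$ is $O_K'$-linear. So $\kappa\otimes1$ is a $\sigma$-semi-linear bijection of $M$ commuting with $\tau$ and $O_D$. In the chosen basis, such bijections are exactly the maps $v\mapsto\sigma(v)\lambda$, where $\lambda:\phi\to\phi^\sigma$ is an isomorphism. This proves (1). Two such bijections with the same $\sigma$ differ by an element of $\Aut_\Omega(\phi)=O_K^\times$. Hence each of them has the form $\kappa\otimes1$ with $(\sigma,\kappa)\in\cH$. The map $\kappa$ is unique, since $P$ is faithfully flat over $O_K'$.

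Let $L'\supseteq L_0$ be a field of definition. Then $M$ has an $\Omega[\tau]$-basis $x_1,\dots,x_d$ in which $O_D$ acts by matrices over $L'[\tau]$. For $\sigma\in\Aut(\Omega/L')$, the map $\sum f_ix_i\mapsto\sum\sigma(f_i)x_i$ commutes with $\tau$ and $O_D$. So it equals $\kappa_\sigma\otimes1$ for a unique $(\sigma,\kappa_\sigma)\in\cH$. We obtain a homomorphism
$$
\Aut(\Omega/L')\To\Z,\qquad\sigma\longmapsto j(\kappa_\sigma).
$$
Write each $x_i$ as a finite sum of tensors $g^{-k}x\otimes y$, with $x\in E$ and $y\in P$. Suppose $\sigma$ fixes $H$, the coefficients of $\rho$, and the coefficients of these finitely many $x$. The map $x\mapsto\sigma(x)$ of $E$ then defines an element of $\cH$ with $j=0$, and the induced map of $M$ fixes every $x_i$. So this element is $(\sigma,\kappa_\sigma)$.

Thus the homomorphism vanishes on a subgroup of finite index. As $\Z$ is torsion-free, it vanishes identically. By the definition of $\cH$, the group $\Aut(\Omega/L')$ acts trivially on $H$. Since $H/K$ is separable, $H\subseteq L'$.
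\end{proof}

\begin{thm}\label{thmUnbounded}
Assume that $D$ is ramified at $\infty$. For all positive integers $r$ and $c$, there are a finite extension $L$ of $F$ and a Drinfeld-Stuhler $O_D$-module $\phi$ of rank $r$ over $L^\sep$ such that:
\begin{enumerate}
\item $L$ splits $D$ and is a field of moduli for $\phi$;
\item $\phi$ is not isomorphic over $L^\alg$ to a module defined over an extension of $L$ of degree at most $c$.
\end{enumerate}
\end{thm}
\begin{proof}
Carry out the construction with $h>c\deg(\infty)$. The field $L_0$ contains $\F_{q^s}K$, so it splits $\cC$, and hence $D$. The field $H\cap L_0$ is a constant extension of $H'$ inside $H$, so its degree over $H'$ is at most $\deg(\infty)$. Therefore
$$
[HL_0:L_0]=[H:H\cap L_0]\geq h/\deg(\infty)>c.
$$
The module $\phi$ has only finitely many conjugates $\phi^\sigma$ with $\sigma\in\Aut(\Omega/L_0)$. By Proposition \ref{propObstruct} (1), we can choose an isomorphism from $\phi$ to each of them. Let $L=L_0^{1/p^k}$, with $k$ so large that the coefficients of $\phi$ and of these isomorphisms lie in $L^\sep$. Then $L$ is finite over $F$ and satisfies (1). Since $[HL:L]=[HL_0:L_0]$, part (2) follows from Proposition \ref{propObstruct} (2).
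\end{proof}

\begin{cor}\label{corEquiv}
Let $D$ be any central simple $F$-algebra, $O_D$ any $A$-order in $D$, and $r\geq1$. The following are equivalent:
\begin{enumerate}
\item $D$ is split at $\infty$.
\item Every field of moduli of a Drinfeld-Stuhler $O_D$-module of rank $r$ is a field of definition.
\item There is a constant $c$ such that every Drinfeld-Stuhler $O_D$-module of rank $r$ with a field of moduli $L$ finite over $F$ can be defined over an extension of $L$ of degree at most $c$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thmMain} gives (1)$\Rightarrow$(2), the implication (2)$\Rightarrow$(3) is trivial, and Theorem \ref{thmUnbounded} gives (3)$\Rightarrow$(1).
\end{proof}

\end{document}
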